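# A short proof of Ardila's subdivision theorem for matrices of Barvinok rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila constructed two polyhedral subdivisions, one refining the other, of the set of matrices of Barvinok rank at most two. We give a short, self-contained proof of his theorem. Such a matrix is encoded by points on the real line, and its 2×2 cross-differences are signed overlaps of segments. This gives a normal form, from which covering and refinement follow by sorting. That the cells meet in faces follows by adding two normal forms.

## 1. The theorem

Let $I$ and $J$ be disjoint sets of sizes $m,n\ge 2$. Their elements are *rows* and *columns* respectively, and both are called *letters*. Two letters are *opposite* if one is a row and the other is a column.

The set $\mathcal B_{m,n}$ of matrices of Barvinok rank at most two is the image of the map

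$$g(a,A,b,B)_{ij}=\min(a_i+b_j,\;A_i+B_j),\qquad a,A\in\mathbb R^I,\quad b,B\in\mathbb R^J.$$

Put $z_i=a_i-A_i$ for $i\in I$ and $z_j=B_j-b_j$ for $j\in J$. In the linear coordinates $(A,b,z)$, the map is

$$G_{ij}=A_i+b_j+\min(z_i,z_j).\tag{1}$$

We say that $z\in\mathbb R^{I\cup J}$ *represents* the matrix $G$ if (1) holds for some $A$ and $b$.

A *word* is a linear order on all the letters. Its *blocks* are its maximal runs of rows and its maximal runs of columns. A word $\pi$ defines the *region*

$$R_\pi=\{z:\ z_e\le z_f\text{ whenever }e,f\text{ are opposite and }e\text{ precedes }f\text{ in }\pi\}.$$

These are the closed regions of the arrangement $\mathcal A_{m,n}$ of the hyperplanes $z_i=z_j$ with $i\in I$, $j\in J$. Two words give the same region exactly when they differ by reordering within blocks, so we may speak of the blocks of a region. A vector in a region weakly increases from each block to the next. Reversing the word replaces $R$ by $-R$.

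The *cell* $C(R)$ is the set of matrices represented by vectors in $R$. Formula (1) is linear in $(A,b,z)$ as long as $z\in R$. Hence $C(R)$ is a polyhedral cone. It is the cell written $\overline{g(R)}$ in [1].

Suppose that the first and last blocks of a word are singletons. The word, its region and its cell are called

- *small* if the second and second-to-last blocks are both singletons;
- *large* if neither of these blocks is a singleton.

**Theorem** (Ardila [1, Theorem 1]). *The large cells form a polyhedral subdivision of $\mathcal B_{m,n}$, and the small cells form a finer one. That is:*

**(a)** *The small cells cover $\mathcal B_{m,n}$, and so do the large cells.*

**(b)** *Every small cell lies in a large cell, and every large cell is a union of small cells.*

**(c)** *The intersection of two small cells, or of two large cells, is a face of each.*

The hypothesis $m,n\ge2$ is implicit in [1], since otherwise there are no large cells.

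### Previous work

The only earlier proof I know is Ardila's. It first describes every cell by equalities and inequalities attached to the rectangles of a two-coloured diagram, and it quotes Develin's theorem [4] that $\mathcal B_{m,n}$ is pure. It then has five steps. Two compare the systems of inequalities, one reconstructs a large cell from its linear span, and two are case analyses of rectangles in pairs of diagrams.

Other decompositions of $\mathcal B_{m,n}$ come from tropical convex hulls and trees. Develin [4] decomposed the matrices of tropical rank two using tropical lines, and Markwig and Yu [6] triangulated them by bicoloured trees. Barvinok rank two corresponds to caterpillar trees; see also [2]. Hultman and Jonsson [5] encoded these trees as "balanced compositions" of $I\cup J$ up to reversal. Ardila's cells are unions of cones of this triangulation, so the triangulation alone does not show that they meet in faces.

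### What is new

The contribution is the proof, which occupies Sections 2–4. It needs no inequality description of the cells, no purity theorem, no computation of spans or dimensions, and no tropical convexity. It has two main ingredients:

1. an explicit inversion formula, (3), which gives a membership test for all cells at once;
2. an additive argument, (5), which settles (c) immediately for small cells, and for large cells after one check at an end letter.

The normal form in Section 2 is a coordinate version of the tree model of [4, 5, 6], proved here directly, and the word "balanced" comes from [5]. Formula (2) is the case of a path in the familiar four-point computation for tree metrics (compare [3]). The exchange of letters in Section 3 is Ardila's.

## 2. A normal form

For rows $i,i'$ and columns $j,j'$, not necessarily distinct, put

$$\Delta_{ii'jj'}(G)=G_{ij}+G_{i'j'}-G_{ij'}-G_{i'j}.$$

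If $z$ represents $G$, this number is the *signed overlap* of the directed segments $z_i\to z_{i'}$ and $z_j\to z_{j'}$:

$$\Delta_{ii'jj'}(G)=\pm\,(\text{length of the intersection of the two segments}),\tag{2}$$

with the plus sign when they point the same way.

To see this, note that both sides change sign on exchanging $i,i'$ or $j,j'$. So assume $z_i\le z_{i'}$ and $z_j\le z_{j'}$. The difference $\min(z_{i'},t)-\min(z_i,t)$ is the length of the part of $[z_i,z_{i'}]$ below $t$. Subtracting its value at $t=z_j$ from its value at $t=z_{j'}$ gives (2).

Two matrices with the same $\Delta$'s differ by a matrix of the form $(A_i+b_j)$. Therefore *vectors with the same signed overlaps represent the same matrices*. In particular, translating or negating $z$ does not change the matrices it represents, and $C(R)=C(-R)$.

Call $z$ *balanced* if its rows and its columns span the same interval:

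$$\min_I z=\min_J z,\qquad \max_I z=\max_J z.$$

For an arbitrary $z$, put

$$\alpha=\max\Big(\min_I z,\ \min_J z\Big),\qquad \beta=\min\Big(\max_I z,\ \max_J z\Big).$$

If $\alpha\le\beta$, define $\hat z$ by raising all coordinates below $\alpha$ to $\alpha$ and lowering all coordinates above $\beta$ to $\beta$. If $\alpha>\beta$, put $\hat z=0$.

**Lemma.**

**(i)** *The vector $\hat z$ is balanced, lies in every region containing $z$, and represents the same matrices as $z$. Thus every matrix in $C(R)$ has a balanced representative in $R$.*

**(ii)** *Let $z$ be a balanced representative of $G$, and let $S$ be any region. Then $G\in C(S)$ if and only if $z\in S\cup(-S)$.*

*Proof.* (i) If $\alpha>\beta$, all overlaps vanish and the claims are clear. Otherwise $[\alpha,\beta]$ is the intersection of the intervals spanned by the rows and by the columns of $z$. So the rows and the columns of $\hat z$ both span $[\alpha,\beta]$. Passing to $\hat z$ preserves weak inequalities between coordinates. It also preserves signed overlaps, because the intersection of a row segment with a column segment already lies in $[\alpha,\beta]$.

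(ii) The "if" direction follows from $C(S)=C(-S)$. Conversely, if $G\in C(S)$, then $G$ has a balanced representative in $S$. Regions are invariant under translation, so it suffices to show that $G$ determines its balanced representative up to translation and sign.

Fix $i,i',j,j'$ maximizing $\Delta_{ii'jj'}(G)$, and call the maximum $w$. Let $z$ be any balanced representative. Its rows and its columns each span its whole range, so (2) gives $w=\max z-\min z$. Hence the two chosen segments both traverse the whole range, in the same direction. After a translation and possibly a change of sign, we have $z_i=z_j=0$ and $z_{i'}=z_{j'}=w$, with all coordinates in $[0,w]$. Now (2) gives

$$z_k=\Delta_{ikjj'}(G)\quad(k\in I),\qquad z_l=\Delta_{ii'jl}(G)\quad(l\in J).\tag{3}$$

The right-hand sides do not depend on the representative. ∎

## 3. Covering and refinement: proof of (a) and (b)

For a small or large word $\pi$, form $\pi^*$ by exchanging the first two letters and also, unless $m=n=2$, the last two. This operation is an involution, and it interchanges small and large words. Consider the condition

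$$z\text{ is equal on the first two letters of }\pi\text{, and equal on the last two.}\tag{4}$$

A vector in $R_\pi$ that satisfies (4) also lies in $R_{\pi^*}$.

**Every small cell lies in a large cell.** Let $\pi$ be small. For every $z\in R_\pi$, the first two letters of $\pi$ are a lowest row and a lowest column, and the last two are a highest row and a highest column. So a vector in $R_\pi$ is balanced exactly when it satisfies (4). By Lemma (i), $C(R_\pi)\subseteq C(R_{\pi^*})$.

**Every large cell is a union of small cells.** Let $R$ be large, and let $z\in R$ be a balanced representative of $G\in C(R)$. Sort each block by $z$, obtaining a word $\pi$ for $R$ along which $z$ weakly increases. Since $z$ is balanced, (4) holds. So $G$ lies in the small cell $C(R_{\pi^*})$, which is contained in $C(R)$ by the previous paragraph.

**Both families cover.** Let $z$ be a balanced representative of $G\in\mathcal B_{m,n}$. List the letters in weakly increasing order of $z$, beginning with a row and a column and ending with a row and a column. The order within these two tied pairs is free, and we can choose it to make the word small. So $G$ lies in a small cell, and hence in a large one. ∎

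## 4. Cells meet in faces: proof of (c)

We use the standard criterion that a convex subcone $F$ of a polyhedral cone $C$ is a face if and only if

$$G,H\in C\ \text{ and }\ G+H\in F\quad\Longrightarrow\quad G\in F.$$

Let $R$ and $S$ be both small or both large. Take $G,H\in C(R)$ with $G+H\in C(S)$. We must show that $G\in C(S)$.

Choose balanced representatives $u,v\in R$ of $G,H$. By linearity on $R$, the vector $z=u+v$ represents $G+H$. By the Lemma, after replacing $S$ by $-S$ if necessary, we have $\hat z\in S$. It suffices to show that $u\in S$.

Since $u$ and $v$ lie in the same region, for opposite letters $e,f$ the inequality $u_e>u_f$ forces $v_e\ge v_f$, and hence $z_e>z_f$. In other words,

$$z_e\le z_f\ \Longrightarrow\ u_e\le u_f\qquad(e,f\text{ opposite}).\tag{5}$$

### Small cells

On a small region, being balanced is the linear condition (4). So $z$ is balanced, and $z=\hat z\in S$. By (5), $u\in S$.

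### Large cells

If $m=2$ or $n=2$, the two end letters of a large word are the only two rows or the only two columns. Every balanced vector has its minimum at one of them and its maximum at the other, so it lies in $S\cup(-S)$. Then $C(S)=\mathcal B_{m,n}$ and there is nothing to prove. Assume from now on that $m,n\ge3$.

Let $p$ and $q$ be the first and last letters of $R$. The vectors $u$ and $\hat z$ lie in $R$, so each has its minimum at $p$ and its maximum at $q$.

Every letter $f\ne p$ is preceded in $R$ by an opposite letter, so $z_f\ge\alpha$, where $\alpha,\beta$ are the bounds used to define $\hat z$. Similarly, $z_e\le\beta$ for $e\ne q$. It follows that $\alpha\le\beta$, that $\hat z_f\le z_f$ for $f\ne p$, and that $z_e\le\hat z_e$ for $e\ne q$. So (5) gives

$$\hat z_e\le\hat z_f\ \Longrightarrow\ u_e\le u_f\qquad(e,f\text{ opposite},\ e\ne q,\ f\ne p).\tag{6}$$

Now let $e,f$ be opposite letters with $e$ preceding $f$ in $S$. We know that $\hat z_e\le\hat z_f$, and we need $u_e\le u_f$. This follows from (6) unless $f=p$ or $e=q$. Negating all vectors and reversing both words interchanges these two exceptions, and transposing interchanges rows and columns. So we may assume that $f=p$ and that $p$ is a row.

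Then $\hat z_e\le\hat z_p$ says that $\hat z_e=\min\hat z$. Since $u$ is balanced, some column $k$ has $u_k=u_p$. It remains to prove that $u_e\le u_k$, and we may assume $k\ne e$.

- **Suppose $e=q$.** Then $\hat z$ is constant. Since $u$ is balanced, some row $i$ has $u_i=\max u$. By (6), $u_i\le u_k$, and therefore $u_e\le u_k$.

- **Suppose $e\ne q$.** The region $S$ is large and does not begin with $p$, so its first block of rows contains a row $i\ne p$. At most one column precedes this block, so $i$ precedes $e$ or $k$ in $S$. Since $\hat z_e$ is the minimum of $\hat z$, in either case
  $$\hat z_e\le\hat z_i\le\hat z_k.$$
  If $i=q$, then $\hat z_k$ is the maximum of $\hat z$, and we may replace $i$ by any row other than $p$ and $q$. Such a row exists because $m\ge3$. Two applications of (6) now give $u_e\le u_i\le u_k$.

Thus $u\in S$. This proves (c) and completes the proof of the theorem. ∎

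## 5. Dimension and number of cells

The accompanying numerical statements in [1] were not needed above, but they also follow quickly.

**Dimension.** Let $R$ be small. By (4), the balanced vectors in $R$ with minimum $0$ form a cone of dimension $m+n-3$. Formula (3), applied with the first two and last two letters of $R$, recovers such a vector linearly from any matrix it represents. The matrices $(A_i+b_j)$ form a space of dimension $m+n-1$. Hence

$$\dim C(R)=2m+2n-4.$$

By (a) and (b), the large cells and $\mathcal B_{m,n}$ have the same dimension, and $\mathcal B_{m,n}$ is pure. By (c), distinct cells of the same family have disjoint relative interiors.

On an arbitrary region, the coordinates in the first block contribute only row or column constants to (1), and those in the last block contribute nothing. The remaining coordinates matter only up to a common translation. So if the two end blocks contain three or more letters in total, the cell has dimension at most $2m+2n-5$. Our definitions of small and large therefore agree with those of [1], which are phrased for cells of maximum dimension.

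**Number.** Suppose $m+n\ge5$. Every small or large region contains a balanced vector whose only ties are one pair at the minimum and one pair at the maximum. Such a vector lies in exactly four regions, obtained by ordering the two pairs. Exactly one of these regions is small and exactly one is large. By Lemma (ii), two small regions $R,S$, or two large ones, therefore have the same cell exactly when $S=\pm R$.

A small region is specified by freely choosing its first and last rows, its first and last columns, and a region on the remaining letters. Let $r_{s,t}$ be the number of regions of $\mathcal A_{s,t}$, with $r_{s,t}=1$ if $st=0$. The number of small cells is then

$$\tfrac12\,m(m-1)\,n(n-1)\,r_{m-2,n-2}=2\binom m2\binom n2\,r_{m-2,n-2},$$

as in [1, Proposition 3]. The formula also holds for $m=n=2$, where the small cells are the two half-spaces $\pm\Delta_{ii'jj'}\ge0$ with $I=\{i,i'\}$ and $J=\{j,j'\}$.
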